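\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\N}{\mathcal N}
\newcommand{\Lg}{\mathcal L}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Heavy Tails without Heavy-Tailed Noise:\\ Large Deviations and Metastability of Stochastic Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
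This paper develops a heavy-tailed metastability theory for unmodified minibatch stochastic gradient descent (SGD) with bounded noise. The step size is fixed, the label noise has size $\e\downarrow0$, and the interpolating minima form a manifold of any dimension. Each minimum $y$ carries a tail index $\kappa(y)$, which is computed from its minibatch Hessians and measures its flatness. We show that SGD stays near $y$ for $\e^{-\kappa(y)+o(1)}$ steps if $\kappa(y)\le2$, and follows an explicit deterministic flow on the time scale $\e^{-2}$ if $\kappa(y)>2$. At the stable points of that flow, and at isolated minima, we prove an Eyring--Kramers law: the exit time multiplied by $\e^{\kappa}$ converges jointly with the exit location, with an identified prefactor. When flat minima are reachable, the sharper ones are eliminated in polynomial time. If all minima are reachable, and they are isolated or have index at most $2$, the stationary distribution obeys a large deviation principle with speed $\log(1/\e)$ and rate function $\max\kappa-\kappa$. Polynomial transition times and the selection of flat minima therefore require neither heavy-tailed noise nor gradient clipping.
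\end{abstract}

\tableofcontents

\section{Introduction}

Metastability analysis asks how long a randomly perturbed system remains near a stable state, how it leaves, and where it spends its time in the long run. For light-tailed perturbations, Freidlin--Wentzell theory \cite{FW} gives the logarithmic asymptotics and the potential-theoretic approach \cite{BEGK} gives the prefactors. Transition times are exponentially long. The same holds for SGD with light-tailed noise as the step size vanishes \cite{AIMM}. This is hard to reconcile with the common belief that SGD abandons sharp minima for flat ones within a training run.

Heavy tails offer an explanation. Under regularly varying noise, exit times are polynomial \cite{IP}, a fact brought to deep learning in \cite{SSG}. Wang and Rhee \cite{WR1,WR3} established sample-path large deviations and sharp exit asymptotics for heavy-tailed recursions with truncated steps. In \cite{WR2} they deduced that such recursions converge to a Markov chain on the widest minima. Three features separate this theory from SGD as it is usually run. The power law is an assumption, or is injected on purpose, whereas minibatch noise on a finite data set is bounded at every point. The minima are isolated, whereas those of an overparameterized model form a manifold. Finally, minima are ranked by the width of their attraction fields, whereas flatness is usually measured through Hessians.

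A second line of work explains where heavy tails can come from. Near a minimum, SGD with a fixed step size resembles a random affine recursion, whose stationary law has a power tail by the theorems of Kesten \cite{Kesten} and Goldie \cite{Goldie}; see \cite{GSZ,HM}. These results describe stationary tails, but not the passage from one minimum to another.

This paper joins the two lines. Its contributions are the following.
\begin{itemize}
\item \textbf{Lifetimes.} We determine the polynomial lifetime of an interpolating minimum from its minibatch Hessians. There is a phase transition at tail index $2$, above which the motion along the minima has a deterministic limit (Theorem~\ref{thm:life}).
\item \textbf{Large Deviations.} We bound the fraction of time spent at sharp minima, and obtain a large deviation principle for the stationary distribution (Theorem~\ref{thm:gibbs}).
\item \textbf{Metastability Analysis.} We find the joint limit of the exit time and location, including the prefactor, and deduce convergence to a Markov chain on the flattest stable minima (Theorem~\ref{thm:exit} and Corollary~\ref{cor:chain}).
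\end{itemize}

\subsection{Overview of the Paper}

Let $f_i(x)$, $i=1,\dots,M$, be the residual of a smooth model with parameter $x\in\R^d$ on the $i$th data point. Our main example is
\begin{equation}\label{eq:sgd}
X^\e_{n}=X^\e_{n-1}-\frac{\eta}{|S_n|}\sum_{i\in S_n}\big(f_i(X^\e_{n-1})-\e\,\xi_{n,i}\big)\nabla f_i(X^\e_{n-1}),
\end{equation}
where the minibatches $S_n$ and the bounded label errors $\xi_n$ are iid in $n$. The step size $\eta$ and the batch size are fixed, and $\e\downarrow0$. At a point $y$ of $\Gamma=\{f_1=\dots=f_M=0\}$, the linearized noiseless step is $I-\eta H_S(y)$, where $H_S$ is the minibatch Hessian. The tail index $\kappa(y)$ is the order at which the moments of products of these matrices, restricted to the normal space of $\Gamma$, stop decaying. A run of unfavorable minibatches amplifies an error of size $\e$ to a macroscopic \emph{burst} at a rate of about $\e^{\kappa(y)}$ per step. These bursts take the place of the big jumps in \cite{WR1}.

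\medskip\noindent\textbf{Lifetimes and Large Deviations.}
Chemnitz and Engel \cite{CE} proved that the sign of a Lyapunov exponent decides whether noiseless SGD can converge to a given minimum. We show that small noise splits the stable minima into a continuum of time scales. When the minima are reachable, and are isolated or have $\kappa\le2$, the stationary mass near $y$ is $\e^{\max\kappa-\kappa(y)+o(1)}$. Gess and Heydecker \cite{GH} studied a univariate shallow network, whose linearization is scalar. They showed that a noiseless run produces a large spike with polynomial probability, with the scalar version of $\kappa$ as the exponent, and that spikes reduce the curvature. Slow flows on $\Gamma$ were derived in \cite{BGVV,DML,LWA,SSP} in regimes where the fluctuations of $H_S$ do not enter the limit; see also \cite{Hofmann} for a finite-step computation in a two-factor model. Here those fluctuations change the flow and determine the region where it exists.

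\medskip\noindent\textbf{Metastability Analysis.}
At a stable minimum $m$ we prove that $\e^{\kappa(m)}\tau$ has an exponential limit, independent of the exit location. The rate is the product of a Goldie-type constant of the linearization and an escape coefficient of the noiseless nonlinear dynamics. Exponential first-passage limits are known for affine recursions; see Collamore and Mentemeier \cite{CM} for nonnegative matrices. Mori et al.\ \cite{Mori} derived a power-law escape rate for SGD from a diffusion approximation. Freidlin and Koralov \cite{FK} proved polynomial metastability for diffusions with invariant surfaces. There the motion inside a surface is nondegenerate, so each surface has one exponent. In our setting every point of $\Gamma$ is fixed, the exponent varies along $\Gamma$, and the noise may have finite support. To our knowledge, neither a sharp exit law nor stationary large deviations have been proved for \eqref{eq:sgd} in this regime.

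The proofs are self-contained, but they adapt known ideas: Lyapunov functions built from moment exponents \cite{BS,CE}, lower bounds for irreducible matrix products \cite{Feng}, homogeneous eigenfunctions \cite{Kesten,GLP}, implicit renewal theory \cite{Goldie}, the Choquet--Deny argument \cite{CD}, and approximate regeneration near a minimum \cite{WR1}.

Section~\ref{sec:main} states the results and gives examples. Section~\ref{sec:proof1} proves Theorems~\ref{thm:life} and \ref{thm:gibbs}, and Section~\ref{sec:proof2} proves the exit asymptotics.

\section{Main Results}\label{sec:main}

We write $\Ball_r(x)$ for the closed ball, and $E^\circ$ and $E^-$ for the interior and closure of a set $E$. Positive constants $c,C$ may change from line to line and never depend on $\e$. The notation $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Setting and the Tail Index}

Let $\omega,\omega_1,\omega_2,\dots$ be iid, and define
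\[
X^\e_0(x)=x,\qquad X^\e_n(x)=F_{\omega_n}\big(X^\e_{n-1}(x),\e\big)\quad\forall n\ge1 .
\]
We call $X^0$ the noiseless chain. Let $\Gamma\subset\R^d$ be a smooth submanifold without boundary that is closed as a subset. It need not be connected, and $0\le\dim\Gamma<d$. Its tangent and normal spaces are $\mathcal T_y$ and $\N_y$, with orthogonal projections $P_{\mathcal T_y}$ and $P_{\N_y}$. All statements and proofs apply equally on a flat torus.

\begin{assumption}[Interpolation]\label{a1}
The maps $F_\omega:\R^d\times[0,1]\to\R^d$ are continuous and locally bounded uniformly in $\omega$. In a neighborhood of $\Gamma\times\{0\}$ they are smooth, with derivatives locally bounded uniformly in $\omega$. For $y\in\Gamma$,
\[
F_\omega(y,0)=y,\qquad D_xF_\omega(y,0)\N_y\subseteq\N_y,\qquad \partial_\e F_\omega(y,0)\in\N_y .
\]
\end{assumption}

Let $A(y)$ be the restriction of $D_xF_\omega(y,0)$ to $\N_y$, and let $B(y)=\partial_\e F_\omega(y,0)$. Write $A_n,B_n$ for the copies driven by $\omega_n$, and $\Pi_n=A_n\cdots A_1$. Define
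\[
k_y(p)=\lim_{n\to\infty}\big(\E\|\Pi_n(y)\|^p\big)^{1/n},\qquad
\kappa(y)=\sup\big(\{0\}\cup\{p>0:k_y(p)<1\}\big)\in[0,\infty].
\]

\begin{assumption}[Nondegeneracy]\label{a2}
For each $y\in\Gamma$:
(i) no subspace of $\N_y$ other than $\{0\}$ and $\N_y$ is almost surely invariant under $A(y)$;
(ii) there is no $z\in\N_y$ for which $A(y)z+B(y)$ is almost surely constant;
(iii) the equation $k_y(p)=1$ has at most one root $p>0$.
\end{assumption}

Both assumptions are in force throughout. Since $k_y(p)^{1/p}$ is nondecreasing, $k_y(p)<1$ for $p<\kappa(y)$ and $k_y(p)>1$ for $p>\kappa(y)$. We show in Lemma~\ref{lem:drift} that $\kappa$ is continuous. If $\kappa(y)>0$, the recursion $R_n=A_nR_{n-1}+B_n$ has a stationary law, that of $\sum_{n\ge1}A_1\cdots A_{n-1}B_n$, with finite moments of all orders below $\kappa(y)$. Let $R(y)$ have this law and be independent of $\omega$.

\begin{remark}
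Consider \eqref{eq:sgd} with gradients $\nabla f_i$ that are linearly independent on $\Gamma$. Assumption~\ref{a1} holds, with or without clipping at a fixed threshold. Suppose that the minibatches are uniform of a size less than $M$, and that the label errors are nondegenerate and independent of each other and of the minibatch. Then (ii) holds. So does (i), unless the gradients split into two mutually orthogonal groups; this condition also appears in \cite{CE}. Condition (iii) is automatic when $\kappa(y)>0$, because $k_y$ is log-convex.
\end{remark}

\begin{remark}
The index measures flatness. Mean-square stability is the condition $\kappa>2$. Multiplying all Hessians by $t\in(0,1)$ replaces $A$ by $(1-t)I+tA$. Expanding the product and using Minkowski's inequality shows that this preserves $k_y(p)<1$ for every $p\ge1$.
\end{remark}

\subsection{Lifetimes and the Slow Flow}

Let $Q_y(z,\e)=\frac12P_{\mathcal T_y}\E D^2F_\omega(y,0)[(z,\e),(z,\e)]$, where $D^2$ is taken in $(x,\e)$. On $\{\kappa>2\}$ define the vector field and the \emph{slow flow}
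\begin{equation}\label{eq:flow}
v(y)=\E\,Q_y(R(y),1),\qquad \dot{\mathbf y}_t=v(\mathbf y_t).
\end{equation}
The field $v$ is smooth (Lemma~\ref{lem:corr}). For \eqref{eq:sgd} with uniform minibatches, centered label errors independent of the minibatch, and loss $U=\frac1{2M}\sum f_i^2$, it reads
\[
v(y)=-\frac\eta2P_{\mathcal T_y}\nabla^3U(y)[\Sigma_y],\qquad \Sigma_y=\E[A\Sigma_yA]+\E[BB^{\mathsf T}].
\]
If $\dim\Gamma\ge1$, call $m\in\Gamma$ a \emph{sink} if $\kappa(m)>2$, $v(m)=0$, and all eigenvalues of $Dv(m)$ have negative real parts. If $\dim\Gamma=0$, call $m$ a sink if $\kappa(m)>0$, and regard slow orbits as constant. The \emph{lifetime exponent} is
\[
\ell(y)=\kappa(y)\ \text{ if $y$ is a sink},\qquad \ell(y)=\kappa(y)\wedge2\ \text{ otherwise}.
\]

\begin{theorem}[Lifetimes]\label{thm:life}
Let $x_\e\to y\in\Gamma$ as $\e\downarrow0$, and let $\tau_\delta$ be the first exit time of $X^\e(x_\e)$ from $\Ball_\delta(y)$.
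\begin{enumerate}[(a)]
\item If $0<s<\ell(y)$, then $\P(\tau_\delta\le\e^{-s})\to0$ for every $\delta>0$.
\item If $s>\kappa(y)$, then $\P(\tau_\delta\le\e^{-s})\to1$ for all small $\delta$. The same holds for every $s>2$ if $\kappa(y)>2$ and $v(y)\ne0$.
\item If the solution of \eqref{eq:flow} with $\mathbf y_0=y$ exists in $\{\kappa>2\}$ on $[0,T]$, then
$\sup_{t\le T}|X^\e_{\lfloor t/\e^2\rfloor}(x_\e)-\mathbf y_t|\to0$ in probability.
\end{enumerate}
\end{theorem}

Thus $\ell(y)$ is the exact exponent at every minimum, except possibly at zeros of $v$ that are not sinks.

\subsection{Large Deviations and the Elimination of Sharp Minima}

Write $x\rightsquigarrow y$ if $X^0(x)$ visits each neighborhood of $y$ with positive probability. For a given initial law, let $\mu^\e_N=\frac1N\sum_{n<N}\P(X^\e_n\in\cdot\,)$ be the expected occupation measure.

\begin{theorem}[Elimination of Sharp Minima]\label{thm:gibbs}
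Let $\mathcal X$ be a compact set with $F_\omega(\mathcal X,\e)\subseteq\mathcal X$ for all $\omega$ and all small $\e\ge0$.
\begin{enumerate}[(a)]
\item Let $s>0$. Suppose that for each $x\in\mathcal X\setminus\Gamma$ there is $y\in\Gamma$ with $x\rightsquigarrow y$ and $\ell(y)>s$. Let $E\subseteq\mathcal X$ be closed, and let $q>0$ satisfy $\kappa<q$ on $E\cap\Gamma$. Then, for all small $\e>0$, all $N$ and all initial laws on $\mathcal X$,
\[
\mu^\e_N(E)\le C\e^{-q}\big(\e^s+1/N\big).
\]
\item Suppose that $\Gamma\subseteq\mathcal X$, that $x\rightsquigarrow y$ for all $x\in\mathcal X\setminus\Gamma$ and $y\in\Gamma$, and that $\sup\ell=\max\kappa=:\kappa^*\in(0,\infty)$. Let $\pi^\e$ be any stationary laws on $\mathcal X$. Then $\pi^\e$ concentrates on $\{\kappa=\kappa^*\}$ as $\e\downarrow0$, and for every Borel set $E$ whose interior meets $\Gamma$,
\[
\sup_{E^\circ\cap\Gamma}\ell-\kappa^*\le\liminf_{\e\downarrow0}\frac{\log\pi^\e(E)}{\log(1/\e)}
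\le\limsup_{\e\downarrow0}\frac{\log\pi^\e(E)}{\log(1/\e)}\le\sup_{E^-\cap\Gamma}\kappa-\kappa^* .
\]
\end{enumerate}
\end{theorem}

By (a), a run of at least $\e^{-s}$ steps spends a vanishing fraction of its time at minima with $\kappa<s$. If $\Gamma$ is finite or $\kappa^*\le2$, then $\ell=\kappa$, and (b) is a large deviation principle with rate function $\kappa^*-\kappa$ on $\Gamma$.

\subsection{First Exit Times and Locations}

Fix a sink $m$ with $\kappa=\kappa(m)<\infty$, and evaluate $A,B,R$ at $m$. A nonzero eigenvalue of a matrix is \emph{dominant} if it is simple and strictly larger in modulus than all others. Let $\mathcal S$ be the semigroup generated by the support of $A$. The next condition is of the type introduced in \cite{Kesten}.

\begin{assumption}[Non-Arithmeticity]\label{a3}
The dominant eigenvalues of the matrices in $\mathcal S$ generate a dense subgroup of the multiplicative group $\R\setminus\{0\}$.
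\end{assumption}

For \eqref{eq:sgd} it suffices that two minibatch Hessians have simple top eigenvalues $h_1,h_2>2/\eta$ with $\log(\eta h_1-1)/\log(\eta h_2-1)$ irrational.

We first describe how bursts begin. Given $r>0$, let $\hat r$ be uniform on $[r,2r]$ and independent of the chain. Let $\hat\tau$ be the first exit time of the noiseless chain from $\Ball_{\hat r}(m)$.

\begin{proposition}\label{prop:burst}
Let Assumption~\ref{a3} hold.
\begin{enumerate}[(a)]
\item There is a continuous function $V$ on $\N_m$, positive away from $0$, with $V(tz)=|t|^\kappa V(z)$ and $\E V(Az)=V(z)$. Moreover,
\[
c_m:=\E\big[V(AR+B)-V(AR)\big]\in(0,\infty).
\]
\item For each small $r$ there is a finite measure $\mathbf n$ on $\R^d$ such that, as $\zeta\to0$ in $\N_m\setminus\{0\}$,
\[
V(\zeta)^{-1}\,\P\big(\hat\tau<\infty,\ X^0_{\hat\tau}(m+\zeta)\in\cdot\,\big)\to\mathbf n\quad\text{weakly}.
\]
\end{enumerate}
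\end{proposition}

Let $I\subseteq\R^d$ be open, and let $\mathcal M\subset I$ be a finite set of sinks containing $m$. The attraction field $\mathcal A_{m'}$ of $m'\in\mathcal M$ is the set of $y\in\Gamma$ whose slow orbit stays in $I$ and tends to $m'$. It is open in $\Gamma$. Define the \emph{fate} $\Theta(x)$ of the noiseless path $X^0(x)$ as follows.
\begin{itemize}
\item If the path leaves $I$, and its first point outside $I$ is not in $\partial I$, then $\Theta(x)$ is that point.
\item If the path stays in $I$ and converges to a point of $\mathcal A_{m'}$, then $\Theta(x)=m'$.
\end{itemize}
Otherwise $\Theta(x)$ is undefined. Fix a small $r$ with $\Ball_{2r}(m)\subset I$ and $\Gamma\cap\Ball_{2r}(m)\subseteq\mathcal A_m$. With $a_\e=1/\log(1/\e)$, set
\begin{align*}
\mathbf C(\cdot)&=c_m\int\P\big(\Theta(x)\in\cdot\setminus\{m\}\big)\,\mathbf n(dx),\\
\tau&=\min\big\{n\ge0:\ X^\e_n\notin I\ \text{ or }\ \dist(X^\e_n,\mathcal M\setminus\{m\})\le a_\e\big\}.
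\end{align*}
Taking $\mathcal M=\{m\}$ gives the exit time from $I$. Taking $I=\R^d$ gives the transition time to another sink.

\begin{theorem}[First Exit Times and Locations]\label{thm:exit}
Let Assumption~\ref{a3} hold, and suppose that $\Theta(x)$ is almost surely defined for $\mathbf n$-almost every $x$. Start the chain at points $x_\e$ converging to a point of $\mathcal A_m$, and let $C_m=\mathbf C(\R^d)$. If $C_m>0$, then
\[
\big(C_m\,\e^{\kappa(m)}\tau,\ X^\e_\tau\big)\Rightarrow\mathrm{Exp}(1)\otimes\mathbf C/C_m\qquad\text{as }\e\downarrow0,
\]
and $\e^{\kappa(m)}\#\{n<\tau:X^\e_n\notin\Ball_\delta(m)\}\to0$ in probability for every $\delta>0$. If $C_m=0$, then $\e^{\kappa(m)}\tau\to\infty$ in probability.
\end{theorem}

\begin{corollary}[Global Dynamics]\label{cor:chain}
Let $I=\R^d$ and $\mathcal M=\{m_1,\dots,m_K\}$ with $K\ge2$. Suppose that each $m_i$ satisfies the hypotheses of Theorem~\ref{thm:exit}, with limit measure $\mathbf C_i$, and that the Markov chain $Y$ with jump rates $\mathbf C_i(\{m_j\})$ is irreducible. Let $\kappa^*=\max_i\kappa(m_i)$, and let $Y^*$ be $Y$ with the time spent outside $\{m_i:\kappa(m_i)=\kappa^*\}$ deleted. If $x_\e\to Y_0\in\mathcal M$, then
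\[
\big(X^\e_{\lfloor t\e^{-\kappa^*}\rfloor}(x_\e)\big)_{t\ge0}\Rightarrow(Y^*_t)_{t\ge0}
\]
in the topology of convergence in Lebesgue measure on bounded time intervals.
\end{corollary}

\begin{remark}\label{rem:scope}
The hypothesis on $\Theta$ corresponds to the condition in \cite{WR1} that the limit measure does not charge $\partial I$. Under Assumption~\ref{a3}, the sink $m$ has arbitrarily small neighborhoods $I$ for which it holds with $\mathcal M=\{m\}$ and $C_m>0$; see Section~\ref{sec:final}. For larger $I$ it is a real restriction: when $\dim\Gamma\ge1$, it excludes bursts that stay in $I$ and end in $\{\kappa\le2\}$. Theorems~\ref{thm:life} and \ref{thm:gibbs} have no such restriction, but they do not identify prefactors.
\end{remark}

\subsection{Examples}

In both examples the batch size is one, the residual on a random input $u$ is $f(x;u)$, and the label error is an independent symmetric sign.

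\medskip\noindent\textbf{A two-layer linear network.}
Let $f(x;u)=u(x_1x_2-1)$ with $u$ bounded. Then $\Gamma=\{x_1x_2=1\}$ and $A(y)=1-\eta u^2|y|^2$. We have $\kappa(y)>2$ exactly when $\eta|y|^2\E u^4<2\E u^2$, and there
\[
v(y)=-\frac{\eta^2(\E u^2)^2}{2\,(2\E u^2-\eta|y|^2\E u^4)}\,\nabla_\Gamma|y|^2 .
\]
Take $\eta=1/4$, and let $u^2$ equal $1$ or $8$ with probabilities $0.95$ and $0.05$. The sinks are $\pm(1,1)$, where $A\in\{1/2,-3\}$, so Assumption~\ref{a3} holds. Their index solves $0.95\cdot2^{-\kappa}+0.05\cdot3^\kappa=1$, which gives $\kappa\approx2.57$.

\medskip\noindent\textbf{A model satisfying the global hypotheses.}
On the torus $\mathcal X=(\R/2\pi\mathbb Z)^d$, let $f(x;u)=u\cdot\Phi(x)$, where $u$ is uniform on the unit ball of $\R^{2d+1}$ and
\[
\Phi(x)=b(x)\sin x_1\cdot(1,\cos x_1,\sin x_1,\dots,\cos x_d,\sin x_d)
\]
for a smooth $b>0$. Then $\Gamma=\{\sin x_1=0\}$, and $A(y)$ has the law of $1-hu_1^2$ with $h=\eta(d+1)b(y)^2$. The index is a continuous function of $h$. It is infinite for $h\le2$ and zero for large $h$.

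For $x\notin\Gamma$ the vectors $\Phi,\partial_1\Phi,\dots,\partial_d\Phi$ are linearly independent. Hence the possible noiseless steps $-\eta f\nabla f$ cover a ball around $0$, with radius locally bounded below. It follows that $x\rightsquigarrow y$ for all $y\in\Gamma$. So Theorem~\ref{thm:gibbs}(b) gives the full large deviation principle for every $b$ with $0<\max\kappa\le2$.

If $d=1$ and both indices lie in $(0,\infty)$, then Corollary~\ref{cor:chain} applies as well. Indeed, by Lemma~\ref{lem:local}(a) and compactness, the probability that the noiseless chain converges to $\Gamma$ is bounded below, and so it is $1$ by L\'evy's zero--one law. Both jump rates are positive, because both sinks are reachable and $\mathbf n\ne0$ by Remark~\ref{rem:scope}.

\section{Lifetimes and Large Deviations}\label{sec:proof1}

For $x$ near $\Gamma$, let $y=y(x)$ be the nearest point of $\Gamma$, and put
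\[
z=x-y\in\N_y,\qquad\rho=|z|+\e .
\]
The subscript $n$ indicates evaluation at $X^\e_n(x)$. Since $y(y+\nu)=y$ and $Dy(y+\nu)=P_{\mathcal T_y}+O(|\nu|)$ for small $\nu\in\N_y$, Taylor's formula gives
\begin{equation}\label{eq:step}
z_1=A(y)z+\e B(y)+O(\rho^2),\qquad y_1=y+O(\rho^2),\qquad \E y_1=y+Q_y(z,\e)+O(\rho^3).
\end{equation}
These bounds are uniform in $\omega$ and locally uniform in $y$. In particular $\rho_1\le C\rho$. Let $\Lg f(x)=\E f(X^\e_1(x))-f(x)$. We repeatedly use Dynkin's formula $\E f(X_\sigma)=f(x)+\E\sum_{n<\sigma}\Lg f(X_n)$, first for bounded stopping times and then by passing to the limit.

\subsection{Technical Lemmas for Theorems~\ref{thm:life} and \ref{thm:gibbs}}

\begin{lemma}\label{lem:linear}
Fix $y\in\Gamma$ with $\kappa(y)<\infty$, and $p>0$.
\begin{enumerate}[(a)]
\item We have $k_y(p)>0$, $\E\|\Pi_n\|^p\asymp k_y(p)^n$ and $\E|\Pi_nz|^p\asymp k_y(p)^n|z|^p$. There is an even, $p$-homogeneous function $V_p\asymp|z|^p$ on $\N_y$ with $\E V_p(Az)=k_y(p)V_p(z)$ and
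\begin{equation}\label{eq:holder}
|V_p(z)-V_p(z')|\le C|z-z'|^{p\wedge1}(|z|+|z'|)^{p-p\wedge1}.
\end{equation}
\item Let $Z_0=z$ and $Z_n=A_nZ_{n-1}+\e B_n$. If $p>\kappa(y)$, then
$\iota_n(y):=\inf\E(|Z_n|+\e)^p\to\infty$, where the infimum is over $\e\ge0$ and $z$ with $|z|+\e=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b_n=\E\|\Pi_n\|^p$. Since $A$ is bounded and $k_y(q)>1$ for large $q$, we have $k_y(p)>0$. For $z\ne0$, the supports of $\Pi_0z,\dots,\Pi_{d-1}z$ span $\N_y$ by irreducibility. Compactness therefore gives $\sum_{i<d}\E|M\Pi_iz|^p\ge c\|M\|^p|z|^p$ for all matrices $M$. Let $M$ be an independent copy of $\Pi_n$, and use $|\Pi_{n+i}z|\le C|\Pi_nz|$. This yields
\begin{equation}\label{eq:quasi}
\E|\Pi_nz|^p\ge c\,b_n|z|^p .
\end{equation}
Conditioning on the first $l$ factors gives $c\,b_nb_l\le b_{n+l}\le b_nb_l$. By Fekete's lemma, $c\,b_n\le k_y(p)^n\le b_n$. The functions $k_y(p)^{-n}\E|\Pi_nz|^p$ are thus $\asymp|z|^p$ and satisfy \eqref{eq:holder}, uniformly in $n$. Take for $V_p$ a subsequential limit of their Ces\`aro averages.

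(b) We first show that $\E|Z_n|^p\to\infty$ for each fixed $(z,\e)$. For $\e=0$ this is (a). For $\e>0$, let $Z'$ use an independent first step and the same later steps. By \eqref{eq:quasi}, $\E|Z_n-Z_n'|^p\ge c\,b_{n-1}\E|Z_1-Z_1'|^p$, and the last factor is positive by Assumption~\ref{a2}(ii).

By compactness there is $n_0$ such that each admissible $(z,\e)$ has some $1\le i\le n_0$ with $\E(|Z_i|+\e)^p\ge2$. The Markov property and homogeneity give $\iota_n\ge2\min_{1\le i\le n_0}\iota_{n-i}$ for $n\ge n_0$. Each $\iota_n$ is positive, being the minimum of a positive continuous function. The claim follows.
\end{proof}

\begin{lemma}\label{lem:drift}
The function $\kappa:\Gamma\to[0,\infty]$ is continuous. Let $K\subseteq\Gamma$ be compact, and let $p>0$ lie below $\kappa$ on all of $K$ or above $\kappa$ on all of $K$. There is $W_p(x,\e)\asymp\rho^p$ such that, for $y\in K$ and small $\rho$ (with $\e=0$ allowed),
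\begin{equation}\label{eq:drift}
\Lg W_p\le-c\rho^p+C\e^p\quad\text{if }p<\kappa,\qquad \Lg W_p\ge c\rho^p\quad\text{if }p>\kappa .
\end{equation}
If $\chi=\chi(y)\ge0$ is Lipschitz and $j>0$, then also
\begin{align}
\Lg(\chi^jW_p)&\le-c\chi^j\rho^p+C\chi^j\e^p+C\rho^{p+2j}&&\text{if }p<\kappa,\label{eq:down}\\
\Lg(\chi^jW_p)&\ge c\chi^j\rho^p-C\rho^{p+2j}&&\text{if }p>\kappa.\label{eq:up}
\end{align}
The last two bounds hold locally uniformly at points with $\chi(y)=0$ as well, even if $y\notin K$.
\end{lemma}

\begin{proof}
The inequality $\kappa(y)>p$ holds exactly when $\kappa(y)=\infty$ or, by the continuity of the log-convex function $k_y$, when $k_y(p)<1$. In either case it is equivalent to $\E\|\Pi_L(y)\|^p<1/2$ for some $L$, which is an open condition on $y$. If $\kappa(y)<p$, then $\iota_L(y)>2$ for some $L$. This condition is also open, and it implies $\kappa\le p$. Hence $\kappa$ is continuous.

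The sequence $\E\|\Pi_L\|^p$ is submultiplicative, and $\iota_L$ is supermultiplicative. Take a finite cover of $K$ and a large common multiple $L$ of the corresponding times. Then, for all $y\in K$, the quantity $\E(|Z_L|+\e)^p$ is at most $\frac12\rho^p+C\e^p$ in the first case and at least $2\rho^p$ in the second. By \eqref{eq:step}, $z_L=Z_L+O(\rho^2)$. Set $W_p=\sum_{i<L}\E\rho_i^p$. Then $W_p\asymp\rho^p$ and $\Lg W_p=\E\rho_L^p-\rho^p$, which proves \eqref{eq:drift}.

Finally $|\chi(y_1)-\chi(y)|\le C\rho^2$, so $|\chi(y_1)^j-\chi(y)^j|\le\gamma\chi(y)^j+C_\gamma\rho^{2j}$ for every $\gamma>0$. Taking $\gamma$ small gives \eqref{eq:down} and \eqref{eq:up}. If $\chi(y)=0$, then $0\le\Lg(\chi^jW_p)\le C\rho^{p+2j}$.
\end{proof}

\begin{lemma}\label{lem:corr}
The field $v$ is smooth. Locally over $\{\kappa>2\}$ there is a function $\tilde y(x,\e)=y+O(\rho^2)$, defined for small $\rho$ by a single formula, such that
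\[
\tilde y_1-\tilde y=O(\rho^2),\qquad \Lg\tilde y=\e^2v(y)+O(\rho^3).
\]
\end{lemma}

\begin{proof}
Consider the operator $\mathcal K_yJ(z,\e)=\E J(Az+\e B,\e)$ on quadratic forms on $\N_y\times\R$. It is block triangular with respect to the degree in $z$. It fixes $\e^2$, and its other two diagonal blocks have spectral radii at most $k_y(1)<1$ and $k_y(2)<1$. Hence there are a unique vector $\bar v(y)$ and a unique $\R^d$-valued form $J_y$ with $J_y(0,\e)=0$ and
\[
J_y-\mathcal K_yJ_y=Q_y-\e^2\bar v(y).
\]
Both are smooth in $y$, by Cramer's rule in a local frame. Evaluating at $(R(y),1)$ and taking expectations shows that $\bar v=v$. Put $\tilde y=y+J_y(z,\e)$. By \eqref{eq:step}, $J_{y_1}(z_1,\e)=J_y(Az+\e B,\e)+O(\rho^3)$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $m\in\Gamma$ and put $w=|y-m|$. The following hold for $(x,\e)$ near $(m,0)$.
\begin{enumerate}[(a)]
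\item If $0<p<\kappa(m)\wedge2$, there is $G\asymp w^{p/2}+\rho^p$ with $\Lg G\le-c\rho^p+C\e^p$. Consequently, for small $\delta$, the noiseless chain stays in $\Ball_\delta(m)$ with probability tending to $1$ as $x\to m$. Almost surely, a noiseless path that stays in $\Ball_\delta(m)$ converges to a point of $\Gamma$.
\item If $m$ is a sink, there is $\beta_0\in(0,1)$ such that for every integer $j\ge2$ some $\Psi\ge0$ satisfies
\begin{equation}\label{eq:Psi}
cw^{2j}-C\rho^{4j}\le\Psi\le C(w+\rho)^{2j},\qquad
\Lg\Psi\le-c\e^2w^{2j}+C\rho^{4j-2}+C\e^{\beta_0j}.
\end{equation}
If $0<p<\kappa(m)$ and $\beta_0j>p$, then $G=\Psi+W_p$ satisfies
\begin{equation}\label{eq:G}
G\asymp w^{2j}+\rho^p,\qquad\Lg G\le-c(\e^2w^{2j}+\rho^p)+C\e^p .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $p/2<1$, we have $w_1^{p/2}\le w^{p/2}+C\rho^p$. Take $G=w^{p/2}+KW_p$ with $K$ large. For $\e=0$ this is a supermartingale until the exit from $\Ball_\delta(m)$, which bounds the exit probability. Also $\sum_n\rho_n^p<\infty$ almost surely on paths that do not exit. On these paths $z_n\to0$ and $\sum|y_{n+1}-y_n|<\infty$.

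(b) If $\dim\Gamma=0$, then $w=0$ and we take $\Psi=0$. Otherwise, fix $p_0=2+\beta_0<\kappa(m)\wedge3$. Since $Dv(m)$ is stable, some inner product on $\R^d$ satisfies $\langle y-m,v(y)\rangle_*\le-cw^2$ near $m$. Let $a=\tilde y-m$. Then $\langle a,v(y)\rangle_*\le-c|a|_*^2+C\rho^4$ and $|a|_*^{2j}\ge cw^{2j}-C\rho^{4j}$. Taylor's formula and Lemma~\ref{lem:corr} give
\[
\Lg|a|_*^{2j}\le-c\e^2|a|_*^{2j}+C(w+\rho^2)^{2j-2}\rho^3
\le-c\e^2w^{2j}+Cw^{2j-2}\rho^{p_0}+C\rho^{4j-1}.
\]
Let $\Psi=|a|_*^{2j}+Kw^{2j-2}W_{p_0}$. For large $K$, \eqref{eq:down} cancels the middle term, at the cost of $Cw^{2j-2}\e^{p_0}+C\rho^{4j-2}$. By Young's inequality, $w^{2j-2}\e^{p_0}\le\gamma\e^2w^{2j}+C_\gamma\e^{2+\beta_0j}$. This proves \eqref{eq:Psi}, and adding \eqref{eq:drift} gives \eqref{eq:G}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:life}}

(a) We may assume that $\delta$ is small. Choose $p\in(s,\ell(y))$, and take $G$ from Lemma~\ref{lem:local} with $m=y$. At the exit from $\Ball_\delta(y)$, $G$ is bounded below by a constant depending on $\delta$. Dynkin's formula gives
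$\P(\tau_\delta\le\e^{-s})\le C_\delta(G(x_\e,\e)+\e^{p-s})\to0$.

(c) Choose $p_0\in(2,3)$ below the minimum of $\kappa$ on the orbit segment. Let $\sigma$ be the minimum of $\lfloor T/\e^2\rfloor$ and the exit time from a small neighborhood of the segment. By \eqref{eq:drift},
\[
\E\sum_{n<\sigma}\rho_n^{p_0}\le C\big(\rho_0^{p_0}+\e^{p_0-2}\big)\to0 .
\]
Hence $\max_{n\le\sigma}\rho_n\to0$ in probability. The same bound controls the sum of the errors $O(\rho_n^3)$ in Lemma~\ref{lem:corr}. It also controls the variance of the martingale part of $\tilde y_{n\wedge\sigma}$, which is at most $C\E\sum_{n<\sigma}\rho_n^4$. By Doob's inequality,
\[
\max_{n\le\sigma}\Big|y_n-y_0-\e^2\sum_{i<n}v(y_i)\Big|\to0\quad\text{in probability}.
\]
Gronwall's inequality gives the claim up to time $\sigma$. In particular, with probability tending to $1$ the chain does not leave the neighborhood by time $T/\e^2$.

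(b) For $q\in(\kappa(y),s)$ and small $\delta$, \eqref{eq:drift} and $\rho\ge\e$ give $\e^q\,\E\tau_\delta\le C$. Markov's inequality proves the first claim. The second follows from (c), since the slow orbit leaves every small ball around $y$. \qed

\subsection{Proof of Theorem~\ref{thm:gibbs}}

Extend $\rho$ to $\mathcal X$ by $\rho=\dist(x,\Gamma)+\e$, and let $K_\delta=\{x\in\mathcal X:\dist(x,\Gamma)\ge\delta\}$.

\begin{lemma}\label{lem:trap}
Let $O$ be open and $s\ge0$. Suppose that each $x\in K_\delta$ has $x\rightsquigarrow y$ for some $y\in O\cap\Gamma$, with $\ell(y)>s$ in case $s>0$. Then there are $n_0$ and $c>0$ with the following property. For small $\e$ and every starting point in $K_\delta$, with probability at least $c$ the chain spends $\lfloor\e^{-s}\rfloor$ consecutive steps in $O$, beginning no later than time $n_0$.
\end{lemma}

\begin{proof}
Fix $x$ and a corresponding $y$. By Theorem~\ref{thm:life}(a), $y$ has an open neighborhood $O'\subseteq O$ from which such a stay has probability at least $1/2$ for all small $\e$. For $s=0$ take $O'=O$. Choose $n$ with $\P(X^0_n(x)\in O')>0$. By Fatou's lemma, $\P(X^\e_n(x')\in O')$ is lower semicontinuous in $(x',\e)$. A finite cover of $K_\delta$ completes the proof.
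\end{proof}

\noindent\textbf{Proof of (a).}
Write $\mu=\mu^\e_N$. Apply Lemma~\ref{lem:trap} with $O=\{\dist(\cdot,\Gamma)<\delta\}$. Let $\nu$ be the supremum, over starting points, of the expected number of visits to $K_\delta$ in $\lfloor\e^{-s}\rfloor$ steps. The strong Markov property gives $\nu\le n_0+(1-c)\nu$. Hence, for each $\delta>0$,
\begin{equation}\label{eq:far}
\mu(K_\delta)\le C_\delta(\e^s+1/N).
\end{equation}

Let $\chi\ge0$ be Lipschitz on $\Gamma$ with compact support. Regard $\chi$ and $\chi^jW_p$ as functions on a thin tube around $\Gamma$ in $\mathcal X$, extended by zero. The bounds \eqref{eq:down} and \eqref{eq:up} then hold on all of $\mathcal X$, because away from $\Gamma$ the term $C\rho^{p+2j}$ dominates the others. Since $|\mu(\Lg f)|\le2\|f\|_\infty/N$, we obtain
\begin{align}
\mu(\chi^j\rho^p)&\le C\big(\mu(\rho^{2j})+\e^p+1/N\big)&&\text{if }\operatorname{supp}\chi\subseteq\{\kappa>p\},\label{eq:m1}\\
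\mu(\chi^j\rho^p)&\le C\big(\mu(\rho^{2j})+1/N\big)&&\text{if }\operatorname{supp}\chi\subseteq\{\kappa<p\}.\label{eq:m2}
\end{align}
Take $2j=s+2$ and a partition of unity subordinate to $\{\kappa>s\}$ and $\{\kappa<s+1\}$ on the relevant compact part of $\Gamma$. Using \eqref{eq:m1} with $p=s$ and \eqref{eq:m2} with $p=s+1$ gives
\[
\mu(\rho^{s+1})\le C\big(\mu(\rho^{s+2})+\e^s+1/N\big).
\]
For $\e\le\delta$ we have $\rho^{s+2}\le2\delta\rho^{s+1}+C\mathbf 1_{K_\delta}$. Fix $\delta$ so small that the first term is absorbed by the left side. Then \eqref{eq:far} yields $\mu(\rho^{s+2})\le C\mu(\rho^{s+1})\le C(\e^s+1/N)$.

Finally, choose $\chi$ supported in $\{\kappa<q\}$ and equal to $1$ near $E\cap\Gamma$. The points of $E$ where $\chi\ne1$ are bounded away from $\Gamma$, so $\e^q\mathbf 1_E\le\chi^j\rho^q+C\rho^{s+2}$. Now \eqref{eq:m2} gives (a).

\medskip\noindent\textbf{Proof of (b).}
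For the initial law $\pi^\e$ we have $\mu^\e_N=\pi^\e$. Letting $N\to\infty$ and $s\uparrow\kappa^*$ in (a) gives the concentration and the upper bound.

For the lower bound, let $q>\kappa^*$. By \eqref{eq:m2} with $\chi\equiv1$ and $2j=q+1$, we have $\pi^\e(\rho^q)\le C\pi^\e(\rho^{q+1})$. The same absorption as above gives $\pi^\e(K_\delta)\ge c\e^q$ for some $\delta>0$.

Let $y\in E^\circ\cap\Gamma$, and let $O\subseteq E$ be an open neighborhood of $y$ disjoint from $K_\delta$. Take $0<s<\ell(y)$, or $s=0$ if $\ell(y)=0$. In the stationary chain, let $\Lambda_i$ be the number of visits to $O$ between time $i$ and the next visit to $K_\delta$ if $X_i\in K_\delta$, and let $\Lambda_i=0$ otherwise. Decomposing according to the last visit to $K_\delta$ shows that $\E\Lambda_i\le\pi^\e(O)$. By Lemma~\ref{lem:trap},
\[
n_0\,\pi^\e(O)\ge\sum_{i<n_0}\E\Lambda_i\ge c\,\pi^\e(K_\delta)\lfloor\e^{-s}\rfloor\ge c\,\e^{q-s}.
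\]
Let $q\downarrow\kappa^*$ and $s\uparrow\ell(y)$. \qed

\section{Metastability Analysis}\label{sec:proof2}

Throughout this section $m$ is a sink with $\kappa=\kappa(m)<\infty$, and $A,B,\Pi_n,k,V_p$ are taken at $m$. For $x$ near $m$, put
\[
w=|y-m|,\qquad\zeta=P_{\N_m}z,\qquad\mathcal D=\{x:\ w\le|z|^{3/2}\},\qquad\theta=(\kappa\wedge1)/2 .
\]
Then $|\zeta-z|\le Cw|z|$, so \eqref{eq:step} gives
\begin{equation}\label{eq:zeta}
\zeta_1=A\zeta+\e B+O\big((w+\rho)\rho\big).
\end{equation}
The argument expresses two quantities through the same function $V$: the mean time needed to leave a small ball, and the probability that the resulting burst escapes. The unknown law of the exit point from the ball cancels in their ratio.

\subsection{Proof of Proposition~\ref{prop:burst}}

Since $k$ is log-convex and positive, it is continuous and $k(\kappa)=1$. We take $V=V_\kappa$. The next lemma completes part (a).

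\begin{lemma}\label{lem:Vstar}
We have $c_m\in(0,\infty)$. There is a function $V^*$ on $\N_m$ with $\E V^*(Az+B)=V^*(z)+c_m$ and
\[
|V^*(z)-V(z)|\le C(1+|z|)^{\kappa-\theta},\qquad
|V^*(z)-V^*(z')|\le C|z-z'|^\theta(1+|z|+|z'|)^{\kappa-\theta}.
\]
\end{lemma}

\begin{proof}
Let $g(z)=\E[V(Az+B)-V(Az)]$. By \eqref{eq:holder}, $|g(z)|\le C(1+|z|)^{\kappa-2\theta}$, so $c_m=\E g(R)$ is finite. Also $|g(z)-g(z')|\le C|z-z'|^{2\theta}(1+|z|+|z'|)^{\kappa-2\theta}$. The geometric mean of these two bounds gives
\[
|g(z)-g(z')|\le C|z-z'|^{\theta}(1+|z|+|z'|)^{\kappa-2\theta}.
\]
Let $R^z_n$ be the affine recursion started at $z$, and let $p=\kappa-\theta$. Then $\E|R^z_n|^p\le C(1+|z|)^p$ and $R_n^z-R_n^{z'}=\Pi_n(z-z')$. By H\"older's inequality,
\[
\E|g(R^z_n)-g(R^{z'}_n)|\le Ck(p)^{n\theta/p}|z-z'|^\theta(1+|z|+|z'|)^{\kappa-2\theta}.
\]
Integrating $z'$ against the law of $R$ shows that $V^*(z)=V(z)+\sum_{n\ge0}(\E g(R^z_n)-c_m)$ converges. The stated identity and bounds follow.

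The function $V^*$ is continuous and tends to infinity, so its set $K$ of minimizers is nonempty and compact. Evaluating the identity on $K$ gives $c_m\ge0$. If $c_m=0$, then $Az+B\in K$ almost surely for each $z\in K$. By Assumption~\ref{a2}(ii), $K$ then contains two points $z\ne z'$, and $|\Pi_n(z-z')|\le\operatorname{diam}K$ for all $n$. This contradicts Lemma~\ref{lem:linear}(a) for exponents above $\kappa$.
\end{proof}

Call a function $u$ on $\N_m\setminus\{0\}$ \emph{regular} if it is bounded and $|u(z)-u(z')|\to0$ uniformly as $|z-z'|/|z|\to0$. Call it \emph{harmonic} if $\E(uV)(Az)=(uV)(z)$ for all $z$, where $(uV)(0)=0$.

\begin{lemma}\label{lem:liouville}
Under Assumption~\ref{a3}, every regular harmonic function is constant.
\end{lemma}

\begin{proof}
A continuous harmonic function that is maximal at $z$ is also maximal at $M'z$, for every $M'\in\mathcal S$ with $M'z\ne0$. Let $M\in\mathcal S$ have a dominant eigenvalue $\lambda$. Then $\lambda^{-n}M^n$ converges to a projection $P_M$ onto its eigenline. By irreducibility, $e=P_MM'z\ne0$ for some $M'$ that lies in $\mathcal S$ or is the identity. So the function is maximal at all the points
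\begin{equation}\label{eq:ray}
M^nM'z=\lambda^n(e+o(1)),\qquad n\ge0 .
\end{equation}

Let $\mathcal U$ be the closure, under locally uniform convergence, of the functions $\pm u(t\,\cdot)$ with $t\ne0$. It is compact and dilation invariant, and it consists of regular harmonic functions. Hence $b=\sup\{u'(\lambda z)-u'(z):u'\in\mathcal U,\ z\ne0\}$ is attained at some $(u',z)$. Apply \eqref{eq:ray} to the harmonic function $u'(\lambda\,\cdot)-u'$. This gives $u'(\lambda^{n+1}e)-u'(\lambda^ne)\to b$, so $b=0$ because $u'$ is bounded. Since $\pm u\in\mathcal U$, we conclude that $u(\lambda\,\cdot)=u$.

By Assumption~\ref{a3}, $u$ is therefore constant on lines through the origin. So it attains its maximum and its minimum. By \eqref{eq:ray}, both equal its value on the eigenline of $M$.
\end{proof}

\begin{lemma}\label{lem:renewal}
Let Assumption~\ref{a3} hold. Let $\psi$ be bounded and continuous on $\N_m$, with $|\psi(z)|\le C|z|^{q_0}$ for some $q_0>\kappa$. Put $\mathcal G\psi(z)=\sum_{n\ge0}\E\psi(\Pi_nz)$. Then $\mathcal G\psi(z)/V(z)$ has a finite limit as $z\to0$.
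\end{lemma}

\begin{proof}
Fix $0<p<\kappa<q<q_0$. For $|z|\le t$ let $\sigma_t=\min\{n:|\Pi_nz|>t\}$. We have $|\Pi_{\sigma_t}z|\le Ct$, and $\Pi_n\to0$ almost surely. Dynkin's formula for $V$ and $V_q$ therefore gives
\begin{equation}\label{eq:stop}
\E[V(\Pi_{\sigma_t}z);\sigma_t<\infty]=V(z),\qquad
\E\sum_{n<\sigma_t}|\Pi_nz|^q\le Ct^{q-\kappa}V(z).
\end{equation}
Let $\varpi(z)=|z|^q\wedge|z|^p$. Combining \eqref{eq:stop} for $t=1$ with $\sum_n\E|\Pi_nz|^p\le C|z|^p$ shows that $\mathcal G\varpi(z)\le C|z|^\kappa$ for all $z$.

The ratio $\psi/\varpi$ vanishes at $0$ and at infinity, and $\psi$ is bounded and uniformly continuous on annuli. So for every $\gamma>0$,
\[
|\psi(z)-\psi(z')|\le\gamma\big(\varpi(z)+\varpi(z')\big)+C_\gamma\varpi(z-z').
\]
Hence $|\mathcal G\psi(z)-\mathcal G\psi(z')|\le C\gamma(|z|^\kappa+|z'|^\kappa)+C_\gamma|z-z'|^\kappa$, and $u=\mathcal G\psi/V$ is regular.

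Along some sequence $t_i\downarrow0$, the functions $u(t_i\,\cdot)$ converge locally uniformly. The limit is harmonic, because $\mathcal G\psi(z)-\E\mathcal G\psi(Az)=\psi(z)=o(|z|^\kappa)$. By Lemma~\ref{lem:liouville} it is a constant $u_0$. For $|z|\le t_i$, \eqref{eq:stop} now yields
\[
\mathcal G\psi(z)=\E[(uV)(\Pi_{\sigma_{t_i}}z);\sigma_{t_i}<\infty]+O(t_i^{q-\kappa})V(z)=(u_0+o(1))V(z),
\]
where $o(1)\to0$ as $i\to\infty$, uniformly in $z$.
\end{proof}

To transfer this to the nonlinear chain, we compare two noiseless paths $X=X^0(x)$ and $X'=X^0(x')$ driven by the same $\omega_n$.

\begin{lemma}\label{lem:two}
Let $0<p<\kappa$, with $p>2$ if $\dim\Gamma\ge1$. Let $r$ be small, and let $\bar\tau$ be the first time that $X$ or $X'$ leaves $\Ball_{2r}(m)$. For $x,x'\in\Ball_{2r}(m)$ and $t>0$,
\[
\P\Big(\sup_{n\le\bar\tau}|X_n-X'_n|>t\Big)\le C\big(|x-x'|/t\big)^p .
\]
\end{lemma}

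\begin{proof}
Use the local coordinates $(\upsilon,\zeta)$, where $\upsilon=P_{\mathcal T_m}(y-m)$. In them the noiseless step is $(\upsilon,\zeta)\mapsto(\upsilon+G_1,A\zeta+G_2)$. The functions $G_1,G_2$ are smooth, with $G_1=O(|\zeta|^2)$ and $G_2=O((|\upsilon|+|\zeta|)|\zeta|)$. Hence $\|DG_1\|+\|D_\upsilon G_2\|\le C|\zeta|$ and $\|D_\zeta G_2\|\le Cr$.

Put $\Delta=|\upsilon-\upsilon'|$, $e=\zeta-\zeta'$ and $\bar\rho=|z|+|z'|$. The mean value theorem gives
\[
\Delta_1\le\Delta+C\bar\rho(\Delta+|e|),\qquad e_1=Ae+O(r|e|+\bar\rho\Delta).
\]
For small $r$ it follows that $\E V_p(e_1)\le\beta V_p(e)+C\bar\rho^p\Delta^p$, with a fixed $\beta<1$.

If $\dim\Gamma=0$, then $\Delta=0$ and we set $\Xi=V_p(e)$. Otherwise $\kappa>2$, and we set
\[
\Xi=V_p(e)+\Delta^p(1+K\bar W),\qquad\bar W=W_1(x,0)+W_1(x',0).
\]
Here $\Delta_1^p\le\Delta^p+C\bar\rho(\Delta^p+|e|^p)$, and $\E\bar W_1\le\bar W-c\bar\rho$ by \eqref{eq:drift}. So whenever $K\bar W\le1$,
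\[
\E\,\Xi_1-\Xi\le-(1-\beta)V_p(e)+C\bar\rho(\Delta^p+|e|^p)-cK\bar\rho\Delta^p .
\]
Choose $K$ large and then $r$ small, so that the right side is nonpositive. In both cases $\Xi_{n\wedge\bar\tau}$ is a supermartingale and $\Xi\asymp|x-x'|^p$. The maximal inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:burst}(b)]
We prove the stronger statement that
\begin{equation}\label{eq:entrance}
V(\zeta)^{-1}\,\P\big(\hat\tau<\infty,\ X^0_{\hat\tau}(x)\in\cdot\,\big)\to\mathbf n\quad\text{weakly, as $x\to m$ in }\mathcal D\setminus\{m\}.
\end{equation}
These measures live on a fixed compact set. It therefore suffices to show that $h(x)/V(\zeta)$ converges, where $h(x)=\E[\phi(X^0_{\hat\tau}(x));\hat\tau<\infty]$ and $\phi$ is bounded and Lipschitz. Choose $p$ in Lemma~\ref{lem:two} so that $q_0=\min\{5p/4,\,p+1/8\}>\kappa$. Constants may now depend on $r$ and $\phi$.

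Let $x,x'\in\Ball_{r/4}(m)$. Comparing $X$ with the constant path at $y(x)$ in Lemma~\ref{lem:two} shows that $X$ leaves $\Ball_r(m)$ with probability at most $C|z|^p$. In particular $|h(x)|\le C|z|^p$.

The event $\hat\tau=n+1$ requires that $X$ has stayed in $\Ball_{2r}(m)$ up to time $n$, and that $\hat r$ lies in an interval of length $C\rho_n$. Apply \eqref{eq:drift} with $\e=0$ and an exponent below $\kappa\wedge1$. This gives $\P(\hat\tau=n+1)\le C\beta^n$ for some $\beta<1$.

Suppose next that the two paths stay within distance $t$ up to time $\bar\tau$, and that one of them leaves $\Ball_{\hat r}(m)$ by time $L$. Then one of them leaves $\Ball_r(m)$. Moreover, either both leave $\Ball_{\hat r}(m)$ at the same time, at points within distance $t$, or $\hat r$ lies in one of $L$ intervals of length $t$ determined by the paths. Altogether,
\[
|h(x)-h(x')|\le C\Big(\beta^L+\big(|x-x'|/t\big)^p+Lt\,(|z|+|z'|)^p\Big).
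\]
So $h$ is continuous on $\Ball_{r/4}(m)$. Taking $t=s^{1/4}$ and $L=\lceil s^{-1/8}\rceil$ for small $s>0$ gives
\begin{equation}\label{eq:hreg}
|z|+|z'|\le Cs,\quad|x-x'|\le Cs^{3/2}\quad\Longrightarrow\quad|h(x)-h(x')|\le C's^{q_0}.
\end{equation}

Let $g(\zeta)$ be $h(m+\zeta)$ multiplied by a continuous cutoff that equals $1$ near $0$ and is supported in $\{|\zeta|<r/4\}$. Put $\psi(\zeta)=g(\zeta)-\E g(A\zeta)$, a bounded continuous function. Near $m$ we have $h(x)=\E h(F_\omega(x,0))$ and $F_\omega(m+\zeta,0)=m+A\zeta+O(|\zeta|^2)$. So \eqref{eq:hreg} gives $|\psi(\zeta)|\le C|\zeta|^{q_0}$. Since $|g|\le C|\zeta|^p$, telescoping gives $g=\mathcal G\psi$. By Lemma~\ref{lem:renewal}, $h(m+\zeta)/V(\zeta)$ converges as $\zeta\to0$. For $x\in\mathcal D$ we have $|x-(m+\zeta)|\le C|\zeta|^{3/2}$, and \eqref{eq:hreg} completes the proof.
\end{proof}

\subsection{Technical Lemmas for Theorem~\ref{thm:exit}}

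Let $\tau_\delta$ be the first exit time of $X^\e$ from $\Ball_\delta(m)$.

\begin{lemma}\label{lem:ball}
There is $C$ such that for each small $\delta$, as $\e\downarrow0$:
\begin{enumerate}[(a)]
\item $\big|c_m\e^\kappa\E\tau_\delta-\E V(\zeta_{\tau_\delta})+V(\zeta_0)\big|\le C\delta^{\kappa+\theta}+o(1)$, uniformly in $x\in\Ball_\delta(m)$;
\item $\P(X^\e_{\tau_\delta}\notin\mathcal D)\le C\delta^{\kappa+\theta}+o(1)$, uniformly in $x\in\Ball_{a_\e}(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All sums below run over $n<\tau_\delta$, and $\e\le\delta$. For any fixed $q>\kappa$ and small $\delta$, \eqref{eq:drift} gives
\begin{equation}\label{eq:sums}
\E\sum\rho_n^q\le C\delta^q,\qquad\E\tau_\delta\le C\e^{-q}.
\end{equation}
Fix $j$ with $\beta_0j>\kappa+3$. By \eqref{eq:Psi} and \eqref{eq:sums},
\begin{equation}\label{eq:wsum}
\E w_{\tau_\delta}^{2j}+\e^2\,\E\sum w_n^{2j}\le C(w_0+\rho_0)^{2j}+C\delta^{4j-2}+o(1).
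\end{equation}
If $X^\e_{\tau_\delta}\notin\mathcal D$, then $w_{\tau_\delta}\ge c\delta^{3/2}$. For $x\in\Ball_{a_\e}(m)$ this has probability at most $C\delta^{j-2}+o(1)$, which proves (b).

For (a), let $f=\e^\kappa V^*(\zeta/\e)$. By Lemma~\ref{lem:Vstar} and \eqref{eq:zeta}, $f-V(\zeta)\to0$ uniformly near $m$, and
\[
|\Lg f-c_m\e^\kappa|\le C(\rho^{\kappa+\theta}+w^\theta\rho^\kappa).
\]
By Dynkin's formula and \eqref{eq:sums}, it remains to show that $\E\sum w_n^\theta\rho_n^\kappa\le C\delta^{\kappa+\theta}+o(1)$. This sum is zero if $\dim\Gamma=0$, so assume $\dim\Gamma\ge1$.

Let $\gamma=\theta/(2j)$. Since $\kappa>2$, we can choose $p<\kappa<q$ so close to $\kappa$ that $p+2\theta>\kappa$ and $p>q(1-\gamma)+2\gamma$. By \eqref{eq:down} with the weight $w^\theta$, and by \eqref{eq:sums},
\[
\E\sum w_n^\theta\rho_n^\kappa\le C\delta^{\kappa-p}\,\E\sum w_n^\theta\rho_n^p
\le C\delta^{\kappa-p}\Big(\delta^{p+\theta}+\e^p\,\E\sum w_n^\theta\Big).
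\]
H\"older's inequality, \eqref{eq:sums} and \eqref{eq:wsum} give
\[
\e^p\,\E\sum w_n^\theta\le\e^p(\E\tau_\delta)^{1-\gamma}\Big(\E\sum w_n^{2j}\Big)^\gamma\le C\e^{p-q(1-\gamma)-2\gamma}\to0 .\qedhere
\]
\end{proof}

Let $\sigma=\min\{n\ge0:X^\e_n\notin I\text{ or }\dist(X^\e_n,\mathcal M)\le a_\e\}$. Let $T_\e=\lceil\e^{-s_0}\rceil$, where $s_0\in(0,\kappa)$, and $s_0>2$ if $\dim\Gamma\ge1$.

\begin{lemma}\label{lem:fate}
Let $x_i\to x$ and $\e_i\downarrow0$, and drive all chains by the same $\omega_n$. On the event that $\Theta(x)$ is defined, the following hold outside events of vanishing probability.
\begin{enumerate}[(a)]
\item $\Theta(x_i)$ is defined, and it converges to $\Theta(x)$ in probability.
\item The chain $X^{\e_i}(x_i)$ has $\sigma\le T_{\e_i}$, and $X^{\e_i}_\sigma(x_i)\to\Theta(x)$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $x\in\mathcal A_{m'}$, so that $\Theta(x)=m'$. Then (a) follows from Lemma~\ref{lem:local}(a) and the openness of $\mathcal A_{m'}$. For (b), if $\dim\Gamma\ge1$, Theorem~\ref{thm:life}(c) brings the chain into any prescribed neighborhood of $m'$ within $O(\e^{-2})$ steps, inside $I$ and away from the other sinks. If $\dim\Gamma=0$, the chain starts there.

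Now use \eqref{eq:G} at $m'$, with $p>2$ if $\dim\Gamma\ge1$. In a fixed small ball around $m'$ but outside $\Ball_{a_\e}(m')$, it gives $\Lg G\le-c\e^2a_\e^{2j}$ for small $\e$. If $\dim\Gamma=0$, it gives $\Lg G\le-ca_\e^p$. So the chain leaves this region in expected time $o(T_\e)$. It leaves through the outer boundary with probability at most $C$ times the initial value of $G$, which can be made arbitrarily small. This proves (b).

Now let $x$ be arbitrary. On the event that $\Theta(x)\notin I$, the path visits finitely many points of $I\setminus\mathcal M$ and then a point outside $I^-$. Here both claims follow from the continuity of the maps $F_\omega$.

For the event $\Theta(x)=m'$, fix $\gamma>0$. By the first case, each point of $\mathcal A_{m'}$ has an open neighborhood from which, for small $\e$, the outcome $m'$ occurs with probability at least $1-\gamma$, in (b) within $T_\e/2$ steps. Let $O$ be the union of these neighborhoods. On the event $\Theta(x)=m'$, the path $X^0(x)$ enters $O$ at a finite time, having stayed in $I\setminus\mathcal M$ before. Use continuity up to that time and the Markov property after it. The limit superior of the failure probability is then at most $\gamma$.
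\end{proof}

\subsection{Proofs of Theorem~\ref{thm:exit} and Corollary~\ref{cor:chain}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
Fix $\lambda>0$ and a continuous $\phi$ with values in $[0,1]$. Let
\[
\Lambda(x)=\E_x\big[e^{-\lambda\e^\kappa\tau}\phi(X^\e_\tau);\tau<\infty\big],\qquad
\Lambda^*=\frac{\mathbf C(\phi)}{\lambda+C_m}.
\]
The distributional claims follow once $\Lambda(x_\e)\to\Lambda^*$. By Lemma~\ref{lem:fate}(b) and $\e^\kappa T_\e\to0$, it suffices to prove this uniformly over starting points in $\Ball_{a_\e}(m)$. Below, $o(\delta^\kappa)$ denotes a term that is negligible against $\delta^\kappa$ when first $\e\downarrow0$ and then $\delta\downarrow0$, uniformly over these starting points. The symbol $O(\cdot)$ is read in the same way.

\medskip\noindent\textbf{Step 1: the outcome of a burst.}
Put $h(x)=\E[\phi(\Theta(x));\Theta(x)\text{ is defined and }\ne m]$ and $u(x)=\P(\Theta(x)\text{ is undefined})$. By Lemma~\ref{lem:fate}(a), $h$ and $u$ are continuous at every zero of $u$, hence $\mathbf n$-almost everywhere. By Lemma~\ref{lem:local}(a) and the choice of $r$, the fate is $m$ almost surely on $\{\hat\tau=\infty\}$. The strong Markov property at $\hat\tau$ and \eqref{eq:entrance} therefore give
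\begin{equation}\label{eq:hu}
h(x)/V(\zeta)\to\mathbf C(\phi)/c_m,\qquad u(x)/V(\zeta)\to0\qquad\text{as $x\to m$ in }\mathcal D\setminus\{m\}.
\end{equation}
For the noisy chain, let $H^\e(x)=\E_x[\phi(X^\e_\sigma);\tau=\sigma\le T_\e]$ and $U^\e(x)=\P_x(\sigma>T_\e)$. By Lemma~\ref{lem:fate}(b), whenever $x'_\e\to x$,
\[
\limsup_{\e\downarrow0}\big(|H^\e(x'_\e)-h(x)|+U^\e(x'_\e)\big)\le2u(x).
\]
Together with \eqref{eq:hu}, this shows that
\begin{equation}\label{eq:H}
H^\e=V(\zeta)\,\mathbf C(\phi)/c_m+o(\delta^\kappa),\qquad U^\e=o(\delta^\kappa),
\end{equation}
uniformly on the compact set $\mathcal D\cap\{\delta\le|x-m|\le C\delta\}$.

\medskip\noindent\textbf{Step 2: one round.}
Start at $x\in\Ball_{a_\e}(m)$. Run the chain until $\tau_\delta$, and then for $\sigma\wedge T_\e$ more steps, with $\sigma$ counted afresh. Let $S$ be the total duration. The round ends in one of three ways: a \emph{success} ($S=\tau$), a \emph{return} to $\Ball_{a_\e}(m)$, or a \emph{time-out}.

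Put $t(x)=\e^\kappa\E_x\tau_\delta$. By Lemma~\ref{lem:ball},
\[
c_m\,t(x)=\E V(\zeta_{\tau_\delta})+o(\delta^\kappa),\qquad t(x)\asymp\delta^\kappa .
\]
Inserting \eqref{eq:H} at time $\tau_\delta$ and using Lemma~\ref{lem:ball}(b), we obtain
\begin{equation}\label{eq:round}
\E_x[\phi(X^\e_S);\text{success}]=\mathbf C(\phi)\,t(x)+o(\delta^\kappa),\qquad
\P_x(\text{time-out})=o(\delta^\kappa).
\end{equation}
Lemma~\ref{lem:ball}(a) also gives $\sup_{x'\in\Ball_\delta(m)}\e^\kappa\E_{x'}\tau_\delta=O(\delta^\kappa)$. By the Markov property, $\E_x\tau_\delta^2\le2(\sup_{x'}\E_{x'}\tau_\delta)^2$. Hence
\[
\e^\kappa\E_xS=t(x)+o(\delta^\kappa),\qquad\E_x(\e^\kappa S)^2=O(\delta^{2\kappa}).
\]
By the Cauchy--Schwarz inequality, $\E_x[1-e^{-\lambda\e^\kappa S};\text{no return}]=O(\delta^{3\kappa/2})$. Using \eqref{eq:round} also with $\phi=1$, we find
\begin{align*}
\E_x\big[e^{-\lambda\e^\kappa S}\phi(X^\e_S);\text{success}\big]&=\mathbf C(\phi)\,t(x)+o(\delta^\kappa),\\
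\E_x\big[e^{-\lambda\e^\kappa S};\text{return}\big]&=1-(\lambda+C_m)\,t(x)+o(\delta^\kappa).
\end{align*}

\medskip\noindent\textbf{Step 3: regeneration.}
The strong Markov property at $S$ and the last two identities give
\[
\Lambda(x)-\Lambda^*=\E_x\big[e^{-\lambda\e^\kappa S}(\Lambda(X^\e_S)-\Lambda^*);\text{return}\big]+o(\delta^\kappa).
\]
So $D_\e=\sup_{\Ball_{a_\e}(m)}|\Lambda-\Lambda^*|$ satisfies $D_\e\le(1-c\lambda\delta^\kappa)D_\e+o(\delta^\kappa)$. Since $D_\e$ does not depend on $\delta$, it tends to $0$.

Finally, let $C_m>0$. Each round succeeds with probability at least $c\delta^\kappa$, so for fixed $\delta$ the number of rounds up to the first non-return is tight. By \eqref{eq:round}, the probability that this last round is a time-out vanishes as $\e\downarrow0$ and then $\delta\downarrow0$. Each round spends at most $T_\e=o(\e^{-\kappa})$ steps outside $\Ball_\delta(m)$. This proves the claim about the time spent away from $m$.
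\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
Theorem~\ref{thm:exit} holds along all sequences $x_\e\to m_i$, hence uniformly on $\Ball_{a_\e}(m_i)$. Record the successive sinks visited, and multiply each holding time at $m_i$ by $\e^{\kappa(m_i)}$. By the strong Markov property, these sequences converge in finite-dimensional distributions to the jump chain and holding times of $Y$.

On the scale $\e^{-\kappa^*}$, the holding times at sinks with $\kappa(m_i)<\kappa^*$ vanish. By irreducibility, $Y$ spends infinite time at the remaining sinks, so a tight number of transitions covers any bounded time interval. By Theorem~\ref{thm:exit}, during each holding period the chain is close to the current sink except for a vanishing amount of rescaled time.
\end{proof}

\begin{proof}[Proof of the claim in Remark~\ref{rem:scope}]
Let $I_a$ be the set of $x$ near $m$ with $|y-m|_*+|z|<a$, where $|\cdot|_*$ is the norm from Lemma~\ref{lem:local}(b), or any norm if $\dim\Gamma=0$. Let $a$ range over $(a_0,2a_0)$ with $a_0$ small, and fix $r$ much smaller than $a_0$. Slow orbits from $\Gamma\cap I_a$ stay in $I_a$ and tend to $m$. By Lemma~\ref{lem:local}(a), the fate is therefore undefined only if the path or its limit meets $\partial I_a$. These boundaries are disjoint, so that event is null for all but countably many $a$. For such $a$, Lemma~\ref{lem:ball}(a) gives $\E\tau\le C\e^{-\kappa}$. By Theorem~\ref{thm:exit}, this excludes $C_m=0$.
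\end{proof}

\end{document}
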